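\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\def\Box{\square}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\CP}{{\mathbb{CP}}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\fo}{{\mathfrak o}}
\newcommand{\nd}{\nabla}
\newcommand{\om}{\omega}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\nn}[1]{(\ref{#1})}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{Chern numbers and cusp sections of complex hyperbolic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

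\begin{abstract}
We show that in every complex dimension $n\ge2$ there are closed almost
flat manifolds which occur as cusp sections of finite volume complex
hyperbolic $n$-manifolds, but which are not the cusp section of any
one-cusped such manifold. This was known for $n=2$. No arithmeticity
is assumed. The obstruction is a family of rational homotopy
invariants of a cusp section, one for each representation of $U(n)$,
whose sums over the cusps are determined modulo $\bbZ$ by the Euler
characteristic. For $n$ even the examples are nilmanifolds: if all
cusp sections are nilmanifolds, then the sum of their degrees is
divisible by the denominator of $B_n/n$, apart from one factor $p$
when $n+1$ is a power of the prime $p$. For $n$ odd the examples have
holonomy of order three. In all cases at least three copies of the
section are needed to form the full set of cusps, and the number
needed is unbounded as $n$ varies.
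\end{abstract}

\maketitle

\section{Introduction}
\subsection{Overview}
Each end of a finite volume locally symmetric manifold of rank one is
the product of a half-line with a closed almost flat manifold, its
{\em cusp section}. There is a long-standing interest in which
sections can occur, and especially in which can occur alone. Farrell
and Zdravkovska \cite{FZ} conjectured that every closed flat manifold
is the section of a one-cusped real hyperbolic manifold. Long and Reid
\cite{LR} disproved this for flat 3-manifolds, by showing that the
$\eta$-invariant of such a section must be an integer.

Here we study the corresponding problem for complex hyperbolic
manifolds, where the sections are modelled on the Heisenberg group.
Two things are known to us. The first concerns complex dimension 2.
Kamishima \cite{Kam} used the Burns--Epstein invariant to find a
3-dimensional infranilmanifold that is not the section of a one-cusped
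complex hyperbolic surface. Deraux and Stover \cite{DS} constructed
one-cusped surfaces whose sections are the nilmanifolds of Euler
number $12d$, for all odd $d$; by Noether's formula the Euler number
of any such nilmanifold is a multiple of 4. The second concerns
arithmetic lattices. McReynolds \cite{McR} determined the manifolds
that occur as one of the cusp sections of an arithmetic complex
hyperbolic orbifold, and Stover \cite{St} proved that one-cusped
arithmetic quotients do not exist in large dimensions. Since lattices
in $PU(n,1)$ need not be arithmetic, and are not known to be so for
any $n\ge2$, these results leave the general problem open. As far as
we know, for $n\ge3$ no section had been shown to be obstructed.

The central result here is Theorem \ref{main}, which settles the
complex hyperbolic form of the Farrell--Zdravkovska problem, in the
negative, in every dimension. For each $n\ge2$ we give an integer
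$q_n\ge3$ and infinitely many manifolds $N$ with the following
properties. Each $N$ bounds a compact oriented manifold, and is a cusp
section of some finite volume complex hyperbolic $n$-manifold. But if
all cusp sections of such a manifold are homotopy equivalent to $N$,
then the number of cusps is a multiple of $q_n$. The first values are
$$
\begin{array}{c|ccccccccccc}
n&2&3&4&5&6&7&8&9&10&11&12\\ \hline
q_n&4&3&24&3&36&9&80&3&12&3&2520
\end{array}
$$

The role of the Long--Reid obstruction is played by Theorem
\ref{integrality}, which applies to arbitrary cusps. Its ingredients
are classical: the proportionality principle of Hirzebruch and Mumford
\cite{Mum}, and Kawasaki's Riemann--Roch theorem \cite{Kaw}. The use
of Riemann--Roch to attach numbers to cusps goes back to Hirzebruch
\cite{Hir}. What is needed for the present problem is that these
numbers depend only on the homotopy type of the section, that the
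unknown volume can be eliminated by a choice of coefficient bundles,
and that something non-integral survives the elimination. For $n$ even
this is Theorem \ref{nil}. The Bernoulli numbers appearing there also
appear in the computation by Deninger and Singhof \cite{DeSi} of
$e$-invariants of Heisenberg nilmanifolds. For $n$ odd all our
invariants vanish on nilmanifolds, and we use instead the example of
Section \ref{example}.

We obtain necessary conditions only. In particular we do not construct
one-cusped manifolds, and we do not decide whether they exist for
large $n$.

\subsection{Basic constructions}\label{basic}
Throughout, $n\ge2$ and $m=n-1$. A {\em complex hyperbolic manifold}
is the quotient of complex hyperbolic $n$-space by a torsion-free
lattice in $PU(n,1)$; thus finite volume is understood. We use the
Siegel domain
$$
\{(z,w)\in\bbC^m\times\bbC\mid y>0\},\qquad y:=\im w-|z|^2,
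$$
with holomorphic sectional curvature $-4$. Write $\langle
z,a\rangle=\sum z_j\bar a_j$. The maps
\begin{equation}\label{action}
(z,w)\mapsto(gz+a,\ w+t+2i\langle gz,a\rangle+i|a|^2),
\end{equation}
with $g\in U(m)$, $a\in\bbC^m$ and $t\in\bbR$, preserve $y$. Those
with $g=1$ form the Heisenberg group $\cH$, and the whole group is
$\cH\rtimes U(m)$. The commutator of $(a,t)$ and $(b,s)$ in $\cH$ is
$(0,4\im\langle a,b\rangle)$.

A {\em cusp group} is a torsion-free, discrete, cocompact subgroup
$\Pi$ of $\cH\rtimes U(m)$, and we call the closed aspherical
manifold $N=\Pi\backslash\cH$ a {\em section}. A complex hyperbolic
manifold has finitely many ends, each of the form
$\Pi\backslash\{y>y_0\}$ for a cusp group $\Pi$; see e.g.\
\cite{HS,McR}. We use the two generalised Bieberbach theorems
\cite{Aus,LeeRay}. The first says that $\Lambda:=\Pi\cap\cH$ is a
lattice in $\cH$, so that the {\em holonomy} $\Phi:=\Pi/\Lambda$ is a
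finite subgroup of $U(m)$. The second says that any isomorphism
between cusp groups is conjugation by an element of
$\cH\rtimes{\rm Aut}(\cH)$.

The centre of $\Lambda$ is generated by an element $(0,\tau)$ with
$\tau>0$, and $\Lambda$ projects to a lattice
$\bar\Lambda\subset\bbC^m$. Put $A=\bbC^m/\bar\Lambda$ and $u=e^{2\pi
iw/\tau}$. The action \nn{action} is linear in $u$. Thus
$\Lambda\backslash(\bbC^m\times\bbC)$ is the complement of the zero
section in a holomorphic line bundle $L\to A$, with Hermitian norm
$$
|u|\,e^{2\pi|z|^2/\tau}=e^{-2\pi y/\tau}.
$$
The group $\Phi$ acts on $L$. Since $\Pi$ is torsion-free, this action
is free off the zero section. The Chern form of $L$ is
$$
\ell=-\frac{2i}{\tau}\sum dz_j\wedge d\bar z_j,\qquad\mbox{that is}\qquad
\ell(a,b)=\frac{4}{\tau}\im\langle a,b\rangle .
$$
On $\bar\Lambda$ this is the integer valued commutator pairing of
$\Lambda$. If $F\subset A$ is a translate of a subtorus of complex
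dimension $f$, let $\deg F$ be the absolute value of the Pfaffian of
this pairing on $H_1(F;\bbZ)$, with $\deg F=1$ if $f=0$. Then
\begin{equation}\label{degree}
\int_F\ell^f=(-1)^f f!\,\deg F .
\end{equation}
When $\Phi$ is trivial, $N$ is a {\em nilmanifold}, and we call $\deg
A$ its {\em degree}. For $n=2$ this is the absolute value of the Euler
number of the circle bundle $N\to A$.

The Bernoulli numbers $B_j$, $j\ge2$, are defined by
\begin{equation}\label{bern}
\frac1{1-e^{-x}}=\frac1x+\frac12+\sum_{j\ge2}\frac{B_j}{j!}\,x^{j-1}.
\end{equation}
They vanish for $j$ odd. For $j$ even, von Staudt's theorems (see
\cite{MS}, Appendix B) say that the denominator of $B_j/j$ is
\begin{equation}\label{staudt}
\beta_j:=\prod_{(p-1)\mid j}p^{\,1+v_p(j)},
\end{equation}
where $p$ runs over primes and $v_p$ is the $p$-adic valuation.

\section{The logarithmic tangent bundle}

Let $M$ be a complex hyperbolic $n$-manifold, with Euler
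characteristic $e(M)$. Each end of $M$ is the quotient by $\Phi$ of a
punctured disc bundle in $L$. Filling in the zero sections gives a
compact complex orbifold $X$, with a divisor $D$ whose components are
the orbifolds $A/\Phi$. This is the toroidal compactification (cf.\
\cite{HS}). We shall not need to know that it is projective.

Let $\cT=TX(-\log D)$ be the holomorphic orbifold vector bundle which
agrees with the holomorphic tangent bundle over $M$, and near $D$ is
spanned by the $\partial/\partial z_j$ and by $u\,\partial/\partial
u=(\tau/2\pi i)\,\partial/\partial w$. The fields
\begin{equation}\label{frame}
\frac{\partial}{\partial z_j}+2i\bar z_j\frac{\partial}{\partial w}
\quad(1\le j\le m),\qquad \frac{\partial}{\partial w}
\end{equation}
are $\cH$-invariant. They give a smooth frame of $\cT$ over $L$,
including the zero section, in which $g\in\Phi$ acts by the constant
matrix $g\oplus1\in U(n)$. Declaring this frame parallel defines a
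flat connection $\nd^0$ on $\cT$ near $D$.

The following is Mumford's proportionality theorem \cite{Mum} in the
case at hand. We include a proof, since our lattices need be neither
arithmetic nor neat.

\begin{proposition}\label{prop}
Put $\nu=e(M)/(n+1)$. For every polynomial $P$ of weight $n$ in the
Chern classes,
$$
\int_XP(\cT)=\nu\int_{\CP^n}P(T\CP^n).
$$
Moreover $\vol(M)=|\nu|\,\pi^n/n!$.
\end{proposition}

\noindent{\bf Proof:} Let $\nd$ be the Levi-Civita connection. In a
unitary frame its curvature is the negative of that of the
Fubini--Study metric of holomorphic sectional curvature $4$, which has
volume $\pi^n/n!$. Hence the Chern--Weil form $P(\nd)$ satisfies
$$
\int_MP(\nd)=\nu'\int_{\CP^n}P(T\CP^n),\qquad
\nu':=(-1)^n\,\frac{n!}{\pi^n}\vol(M).
$$

Choose a smooth function $\phi$ that vanishes on $(-\infty,1]$ and
equals $1$ on $[2,\infty)$. On the Siegel domain put
$$
\nd^R=\nd+\phi(y/R)(\nd^0-\nd).
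$$
For large $R$ this formula, used on each end and extended by $\nd$,
defines a smooth connection on $\cT$ over $X$. The isometry
$(z,w)\mapsto(R^{1/2}z,Rw)$ multiplies the fields \nn{frame} by
constants, and so carries $\nd^1$ to $\nd^R$. The form $P(\nd^1)$ is
$\cH$-invariant, and hence is bounded on $\{1\le y\le2\}$. So
$P(\nd^R)$ is bounded on $\{R\le y\le2R\}$ independently of $R$. It
vanishes for $y\ge2R$, and the volume of the part $\{y\ge R\}$ of each
end tends to zero. Therefore
$$
\int_XP(\cT)=\lim_{R\to\infty}\int_MP(\nd^R)=\int_MP(\nd).
$$

It remains to identify $\nu'$. The field $i\,\partial/\partial w$ is
$\Pi$-invariant and $\nd^0$-parallel, and the corresponding real
vector field is $\partial/\partial\im w$, which points out of each
end. So $\int_Mc_n(\nd^R)$ is the relative Euler number of an outward
field, and this is $e(M)$ by the Poincar\'e--Hopf theorem. Since
$e(\CP^n)=n+1$, we get $\nu'=\nu$. \quad$\Box$

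\section{Cusp invariants and an integrality theorem}

Let $E$ be a virtual representation of $U(n)$, with character $\tr_E$
and rank $\rk E$. It extends holomorphically to $GL(n,\bbC)$, and so
associates a virtual holomorphic bundle $E(V)$ to any holomorphic
bundle $V$ of rank $n$. We write
$$
\chi_E:=\chi\big(\CP^n,E(T\CP^n)\big)\in\bbZ
$$
for the holomorphic Euler characteristic on projective space.

Let $\Pi$ be a cusp group and $1\ne g\in\Phi$. Each component $F$ of
the fixed set $A^g$ (which may be empty) is a translate of a subtorus.
The element $g$ acts on $L|_F$ by a root of unity $\lambda_F$, and
$\lambda_F\ne1$ because the action is free off the zero section. Let
$\Delta(g)=\prod(1-\mu^{-1})$, the product being over the eigenvalues
$\mu\ne1$ of $g\in U(m)$, with multiplicity.
\vspace{0.2cm}

\noindent{\bf Definition:} The {\em cusp invariant} of
$N=\Pi\backslash\cH$ associated to $E$ is
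\begin{equation}\label{etadef}
\begin{split}
\eta_E(N):={}&\frac{\rk E}{|\Phi|}\int_A
\Big(\frac1{1-e^{-\ell}}-\frac1\ell\Big)\\
&+\frac1{|\Phi|}\sum_{g\ne1}\frac{\tr_E(g\oplus1)}{\Delta(g)}
\sum_{F\subset A^g}\int_F\frac1{1-\lambda_F^{-1}e^{-\ell}}\,.
\end{split}
\end{equation}
The integrands are understood as power series in $\ell$.
\vspace{0.2cm}

\begin{proposition}\label{invariance}
The number $\eta_E(N)$ is rational, and depends only on the homotopy
type of $N$.
\end{proposition}

\noindent{\bf Proof:} By \nn{degree}, the first term of \nn{etadef} is
rational, and the term indexed by $g$ lies in the field of $|\Phi|$-th
roots of unity. The Galois automorphism that raises these roots to the
power $k$ sends this term to the one indexed by $g^k$. So the sum is
rational.

Conjugating $\Pi$ by $(z,w)\mapsto(\bar z,-\bar w)$ replaces the
eigenvalues of each $g$, and each $\lambda_F$, by their complex
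conjugates, and preserves degrees. So it does not change the rational
number \nn{etadef}. Note that it reverses the centre of $\cH$.

Now let $\Pi$ and $\Pi'$ be isomorphic cusp groups. They are conjugate
by some $\psi\in\cH\rtimes{\rm Aut}(\cH)$. By the last paragraph we
may assume that the automorphism part of $\psi$ multiplies the centre
by a positive number $r$. Then $\psi$ induces an isomorphism of
principal circle bundles from $\Lambda\backslash\cH\to A$ to
$\Lambda'\backslash\cH\to A'$. This is equivariant for
$\Phi\cong\Phi'$ and preserves commutator pairings. Hence the fixed
components correspond, with the same dimensions, degrees and numbers
$\lambda_F$.

It remains to compare the two complex representations of $\Phi$ on
$\bbC^m$. The real linear map $\alpha$ induced by $\psi$ on $\bbC^m$
multiplies the symplectic form $\im\langle\ ,\ \rangle$ by $r$. So $i$
and $\alpha^{-1}i\alpha$ are $\Phi$-invariant complex structures
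compatible with the same symplectic form. The set of such complex
structures is the fixed set of a finite group of isometries of Siegel
space, and so is connected. Along a path in it the character of $\Phi$
is constant. Thus corresponding elements of $\Phi$ and $\Phi'$ have
the same eigenvalues. \quad$\Box$
\vspace{0.2cm}

We recall Kawasaki's theorem \cite{Kaw} in the form that applies to
$X$, whose singular points lie in disjoint open sets of the form
$U/\Phi$. For a holomorphic orbifold vector bundle $V$, the integer
$\chi(X,V)$ is equal to
\begin{equation}\label{kawasaki}
\int_X\ch(V)\td(TX)+\sum_{U/\Phi}\frac1{|\Phi|}\sum_{g\ne1}
\sum_{F\subset U^g}\int_F
\frac{\ch_g(V|_F)\td(TF)}{\ch_g\big(\sum_k(-1)^k\wedge^k N_F^*\big)}\,.
\end{equation}
Here $N_F$ is the normal bundle of $F$ in $U$, and
$\ch_g(W)=\sum_\mu\mu\ch(W_\mu)$, where $W_\mu$ is the
$\mu$-eigenbundle of $g$.

\begin{theorem}\label{integrality}
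Let $M$ be a complex hyperbolic $n$-manifold with cusp sections
$N_1,\dots,N_s$. For every virtual representation $E$ of $U(n)$,
$$
\frac{e(M)}{n+1}\,\chi_E+\sum_{i=1}^s\eta_E(N_i)\in\bbZ .
$$
\end{theorem}

\noindent{\bf Proof:} We show that the expression equals
$\chi(X,E(\cT))$, using \nn{kawasaki}.

Both $TX$ and $\cO(D)$ map onto the normal sheaf of $D$, with kernels
$\cT$ and $\cO$ respectively. Their fibre product over this sheaf is a
vector bundle which is an extension of $\cO(D)$ by $\cT$, and also of
$TX$ by $\cO$. Writing $\delta=c_1(\cO(D))$, we get
$$
\td(TX)=\td(\cT)\,\frac{\delta}{1-e^{-\delta}}
=\td(\cT)+\td(\cT)\,\delta\,
\Big(\frac1{1-e^{-\delta}}-\frac1\delta\Big).
$$
Multiply by $\ch(E(\cT))$ and integrate over $X$. By Proposition
\ref{prop}, and Riemann--Roch on $\CP^n$, the first summand
contributes $\nu\chi_E$. The second gives an integral over $D$. There
$\cT$ is flat, so $\ch(E(\cT))\td(\cT)$ restricts to $\rk E$, while
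$\delta$ restricts to $\ell$. Thus each component $A/\Phi$ contributes
the first term of \nn{etadef}.

For $g\ne1$, the components of $U^g$ are the components $F$ of $A^g$.
They are tori, so $\td(TF)=1$. The frame \nn{frame} shows that
$\ch_g(E(\cT)|_F)=\tr_E(g\oplus1)$. The bundle $N_F$ is the sum of
$L|_F$ and one trivial line bundle for each eigenvalue $\mu\ne1$ of
$g$. So the denominator in \nn{kawasaki} is
$\Delta(g)(1-\lambda_F^{-1}e^{-\ell})$. This gives the remaining terms
of \nn{etadef}. \quad$\Box$
\vspace{0.2cm}

Let $\Omega$ be the dual of the standard representation of $U(n)$, and
let an integer stand for the trivial representation of that rank.
Recall that
\begin{equation}\label{hodge}
\chi_{\wedge^k\Omega}=(-1)^k,\qquad0\le k\le n .
\end{equation}
In particular $\chi_{\Omega-n}=-(n+1)$, and for this representation
the first term in Theorem \ref{integrality} is itself an integer. We
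write $\rho:=\eta_{\Omega-n}$, and obtain a condition on the cusps
alone.

\begin{corollary}\label{rho}
The cusp sections of a complex hyperbolic manifold satisfy
$\sum_i\rho(N_i)\in\bbZ$.
\end{corollary}

\section{Nilmanifold cusps}

If $N$ is a nilmanifold of degree $d$, only the first term of
\nn{etadef} is present. By \nn{degree} and \nn{bern},
\begin{equation}\label{etanil}
\eta_E(N)=\rk E\cdot\frac{B_n}{n!}\,(-1)^{n-1}(n-1)!\,d
=-\rk E\cdot\frac{B_n}{n}\,d ,
\end{equation}
where we have used that $B_n=0$ for odd $n\ge3$. In particular
$\rho(N)=0$, and Corollary \ref{rho} says nothing. We must use a
representation of nonzero rank, and control the Euler characteristic
separately. Put
$$
\kappa_n=\left\{\begin{array}{ll}
p&\mbox{if $n+1$ is a power of the prime $p$},\\
1&\mbox{otherwise}.\end{array}\right.
$$
It is elementary that $\kappa_n$ is the greatest common divisor of the
binomial coefficients $\binom{n+1}{k}$, $1\le k\le n$. If $n$ is even
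and $n+1$ is a power of $p$, then $p$ is odd and $p-1$ divides $n$. So
by \nn{staudt}, for $n$ even $\beta_n/\kappa_n$ is an integer
divisible by $2^{1+v_2(n)}$.

\begin{theorem}\label{nil}
Let $M$ be a complex hyperbolic $n$-manifold whose cusp sections are
homotopy equivalent to nilmanifolds, of degrees $d_1,\dots,d_s$.\\
{\rm(i)} If $n$ is even, then $\beta_n/\kappa_n$ divides
$d_1+\cdots+d_s$, and $(n+1)/\kappa_n$ divides $e(M)$.\\
{\rm(ii)} If $n$ is odd, then $n+1$ divides $e(M)$.
\end{theorem}

\noindent{\bf Proof:} By Proposition \ref{invariance} we may use
\nn{etanil} at each cusp. For $1\le k\le n$ put
$$
E_k=\wedge^k\Omega+\wedge^{k-1}\Omega-\binom{n+1}{k}.
$$
This has rank zero, so its cusp invariants vanish, and
$\chi_{E_k}=-\binom{n+1}{k}$ by \nn{hodge}. Theorem \ref{integrality}
gives $\binom{n+1}{k}\nu\in\bbZ$ for each $k$, and hence
$\kappa_n\nu\in\bbZ$. For the trivial representation it gives
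$$
\nu-\frac{B_n}{n}\,(d_1+\cdots+d_s)\in\bbZ .
$$
For $n$ odd this is (ii). For $n$ even, multiplying by $\kappa_n$
shows that $\kappa_n(B_n/n)\sum d_i$ is an integer, which completes
the proof of (i). \quad$\Box$
\vspace{0.2cm}

\noindent{\bf Remark}: For $n=2$ the last display is Noether's
formula, and (i) is the divisibility by 4 mentioned in the
introduction. If $n+1$ is not a power of an odd prime, then the
theorem and Proposition \ref{prop} show that $\vol(M)$ is an integer
multiple of $\pi^n/n!$, just as for closed manifolds. The
Gauss--Bonnet formula alone gives only a multiple of $\pi^n/(n+1)!$;
compare \cite{HP}.

\section{An example}\label{example}

We now write down some cusp groups. Let $\om=e^{2\pi i/3}$ and
$\fo=\bbZ[\om]$. Fix positive integers $b_1,\dots,b_m$, and introduce
coordinates $(\zeta,v)$ and a Hermitian form $h$ by
$$
z_j=\sqrt{b_j}\,\zeta_j,\qquad w=2iv,\qquad
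h(\zeta,\alpha)=\sum b_j\zeta_j\bar\alpha_j .
$$
Then $y=v+\bar v-h(\zeta,\zeta)$. For diagonal $g$ the maps
\nn{action} take the form
\begin{equation}\label{matrix}
[g,\alpha,c]:\ (\zeta,v)\mapsto
\big(g\zeta+\alpha,\ v+h(g\zeta,\alpha)+c\big),\qquad
c+\bar c=h(\alpha,\alpha).
\end{equation}
Let $\Lambda$ be the group of all $[1,\alpha,c]$ with $\alpha\in\fo^m$
and $c\in\fo$. Every $\alpha\in\fo^m$ occurs, since we may take
$c=-\om\,h(\alpha,\alpha)$. The centre is given by
$c\in\sqrt{-3}\,\bbZ$. So $\Lambda$ is a lattice in $\cH$, with
$A=(\bbC/\fo)^m$ and $\tau=2\sqrt3$. The commutator pairing is
$(2/\sqrt3)\im h$, and the $j$-th factor of $A$ has degree $b_j$. In
particular $\Lambda\backslash\cH$ is a nilmanifold of degree
$b_1\cdots b_m$.

Now suppose that $b_1=3$, and put
$$
g={\rm diag}(\om,1,\dots,1),\qquad
\gamma=[g,0,\sqrt{-3}/3].
$$
Then $\gamma$ normalises $\Lambda$, and $\gamma^3\in\Lambda$. So
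$\Pi=\Lambda\cup\Lambda\gamma\cup\Lambda\gamma^{-1}$ is a discrete
cocompact subgroup of $\cH\rtimes U(m)$.

\begin{lemma}\label{cube}
If $\sigma\in\Lambda\gamma$, then $\sigma^3=[1,\alpha',c']$ with
$c'\notin3\fo$. Consequently $\Pi$ is torsion-free, and so is a cusp
group.
\end{lemma}

\noindent{\bf Proof:} We have $\sigma=[g,\alpha,c]$ with
$\alpha\in\fo^m$ and $c\in\fo+\sqrt{-3}/3$. Applying \nn{matrix} three
times to the origin gives
\begin{equation*}
\begin{split}
c'&=3c+2h(g\alpha,\alpha)+h(g^2\alpha,\alpha)\\
&=3c+3(2\om+\om^2)|\alpha_1|^2+3\sum_{j\ge2}b_j|\alpha_j|^2 .
\end{split}
\end{equation*}
So $c'\equiv\sqrt{-3}\not\equiv0$ modulo $3\fo$. Thus $\sigma^3$ is a
nontrivial element of the torsion-free group $\Lambda$. The elements
of $\Lambda\gamma^{-1}$ are the inverses of those of $\Lambda\gamma$.
\quad$\Box$

\begin{proposition}\label{odd}
Let $n\ge3$ be odd and $d=b_2\cdots b_m$. The section
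$N=\Pi\backslash\cH$ has
$$
\rho(N)=(3^{n-1}-1)\,\frac{B_{n-1}}{n-1}\,d .
$$
If $d$ is prime to $3$, then $v_3(\rho(N))=-1-v_3(n-1)$.
\end{proposition}

\noindent{\bf Proof:} Since $\Omega-n$ has rank zero, only $g$ and
$g^2$ contribute to \nn{etadef}. Each has a single eigenvalue
$\mu\ne1$, so for each the coefficient in \nn{etadef} is
$$
\frac{\mu^{-1}-1}{1-\mu^{-1}}=-1 .
$$
Multiplication by $\om$ has three fixed points on $\bbC/\fo$. So $g$
and $g^2$ have the same three fixed components $F$, each of dimension
$n-2$ and degree $d$. Over each $F$ they act on $L$ by $\om$ and
$\om^2$, in some order. Now
$$
\frac1{1-\om e^{-x}}+\frac1{1-\om^2e^{-x}}
=\frac3{1-e^{-3x}}-\frac1{1-e^{-x}},
$$
and by \nn{bern} the coefficient of $x^{n-2}$ here is
$(3^{n-1}-1)B_{n-1}/(n-1)!$. Since $n-2$ is odd, \nn{degree} gives
$\int_F\ell^{n-2}=-(n-2)!\,d$. Hence
$$
\rho(N)=\frac13\cdot(-1)\cdot3\cdot
\frac{(3^{n-1}-1)B_{n-1}}{(n-1)!}\cdot\big(-(n-2)!\,d\big),
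$$
as claimed. The valuation is read off from \nn{staudt}, as $n-1$ is
even. \quad$\Box$
\vspace{0.2cm}

For instance, $\rho(N)=2d/3$ when $n=3$.

\section{Realisation and the one-cusp problem}

We first check that the sections just constructed do occur as cusps of
manifolds. This is in the spirit of the general realisation results of
McReynolds \cite{McR}; for our groups there is a short direct
argument.

\begin{proposition}\label{realise}
Let $G$ be one of the groups $\Lambda$ or $\Pi$ of Section
\ref{example}. Then $G\backslash\cH$ is diffeomorphic to a cusp
section of an arithmetic complex hyperbolic $n$-manifold.
\end{proposition}

\noindent{\bf Proof:} Adjoin a homogeneous coordinate $v_0$. The maps
\nn{matrix} become linear maps of $(v,\zeta,v_0)$ which preserve the
Hermitian form
$$
h(\zeta,\zeta)-v\bar v_0-v_0\bar v
$$
of signature $(n,1)$. Let $\Gamma(1)\subset GL(n+1,\fo)$ be the group
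preserving this form; it is an arithmetic lattice in $U(n,1)$. Let
$\Gamma(k)$ be the kernel of reduction modulo $k\fo$. By Minkowski's
lemma, a matrix of finite order over $\fo$ that is congruent to the
identity modulo $4$ is the identity.

Conjugation by the dilation $(\zeta,v)\mapsto(12\zeta,144v)$ sends
$[g,\alpha,c]$ to $[g,12\alpha,144c]$. It carries $G$ to a subgroup
$G'$ of $\Gamma(1)$. Modulo $4$, each element of $G'$ is equal to its
diagonal part, which has order $1$ or $3$. Put
$$
\Gamma=G'\cdot\Gamma(432).
$$
This has finite index in $\Gamma(1)$.

Suppose $x\in\Gamma$ has finite order. Then $x^3\in\Gamma(4)$, so
$x^3=1$. Modulo $432$, the element $x$ agrees with the conjugate of
some $\sigma\in G$. If $\sigma\in\Lambda$, then $x\in\Gamma(4)$ and so
$x=1$. Otherwise, inverting $x$ if necessary, we may assume
$\sigma\in\Lambda\gamma$. In the notation of Lemma \ref{cube}, the
equation $x^3=1$ gives $144c'\in432\fo$, and this contradicts the
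lemma. So $\Gamma$ is torsion-free. It therefore embeds in $PU(n,1)$
and defines a complex hyperbolic manifold.

The point at infinity of the Siegel domain is the line spanned by the
null vector $\xi=(1,0,0)$, and it is fixed by $G'$. Suppose
$x\in\Gamma(432)$ fixes this line. Then $x$ multiplies $\xi$ by a unit
of $\fo$, and acts on $\xi^\perp/\xi$ by an integral isometry of the
definite form $h$. Both of these have finite order, so both are
trivial. Thus $x=[1,\alpha,c]$ with $\alpha\in432\fo^m$ and
$c\in432\fo$, and such an element lies in $G'$. So the stabiliser of
infinity in $\Gamma$ is exactly $G'$. \quad$\Box$
\vspace{0.2cm}

For $n\ge2$ put
$$
q_n=\left\{\begin{array}{ll}
\beta_n/\kappa_n&\mbox{if $n$ is even},\\[2pt]
3^{\,1+v_3(n-1)}&\mbox{if $n$ is odd}.\end{array}\right.
$$
Then $q_n\ge3$, and $q_n$ is unbounded along both the even and the odd
integers. For a positive integer $d$, define a closed
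$(2n-1)$-manifold $N_{n,d}$ as follows. If $n$ is even, it is
$\Lambda\backslash\cH$ with $(b_j)=(d,1,\dots,1)$. If $n$ is odd, it
is $\Pi\backslash\cH$ with $(b_j)=(3,d,1,\dots,1)$.

\begin{theorem}\label{main}
Let $n\ge2$, and let $d$ range over the positive integers prime to
$q_n$.\\
{\rm(i)} The manifolds $N_{n,d}$ have distinct homotopy types. Each
bounds a compact oriented manifold, and each is a cusp section of a
complex hyperbolic $n$-manifold.\\
{\rm(ii)} If every cusp section of a complex hyperbolic $n$-manifold,
arithmetic or not, is homotopy equivalent to $N_{n,d}$, then the
number of cusps is divisible by $q_n$.\\
In particular, no $N_{n,d}$ is the cusp section of a one-cusped
complex hyperbolic manifold.
\end{theorem}

\noindent{\bf Proof:} Part (i). The homotopy types are distinguished
by the cusp invariants, by Proposition \ref{invariance} together with
\nn{etanil} or Proposition \ref{odd}. Each $N_{n,d}$ is oriented, and
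has a covering of degree $1$ or $3$ by a circle bundle, which bounds a
disc bundle. So the Stiefel--Whitney numbers of $N_{n,d}$ vanish. Its
dimension is odd, so by Wall's theorem it is an oriented boundary. The
last statement is Proposition \ref{realise}.

Part (ii). Let $s$ be the number of cusps. If $n$ is even, then $q_n$
divides $sd$ by Theorem \ref{nil}, and so divides $s$. If $n$ is odd,
then $s\,\rho(N_{n,d})\in\bbZ$ by Corollary \ref{rho} and Proposition
\ref{invariance}, and so $q_n$ divides $s$ by Proposition \ref{odd}.
\quad$\Box$
\vspace{0.2cm}

\noindent{\bf Remark}: Since $\rho$ vanishes on nilmanifolds, for $n$
odd the proof gives a little more. If each cusp section is either a
nilmanifold or $N_{n,d}$, with $d$ prime to $3$, then the number of
cusps of the second kind is still divisible by $q_n$. So the
obstruction cannot be removed by allowing any number of additional
cusps with trivial holonomy. Whether some nilmanifold is itself
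obstructed when $n$ is odd is not decided by the invariants $\eta_E$.

\end{document}
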